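\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\tvu}{\tilde{\mathbf u}}
\newcommand{\vw}{\mathbf w}
\newcommand{\vz}{\mathbf z}
\newcommand{\vc}{\mathbf c}
\newcommand{\bfphi}{\boldsymbol\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\DD}{\mathcal D}
\newcommand{\pp}{\mathfrak p}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\jka}{\langle\kappa\rangle}
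\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{On the failure of the vanishing viscosity limit\\ for compressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isentropic Navier--Stokes system on the three--dimensional torus, with no external force, as both viscosity coefficients tend to zero. We construct smooth, uniformly bounded initial data that converge strongly, and for which {\bf (i)} the solutions converge only weakly, and {\bf (ii)} their limit does not solve the Euler system. The shear viscosities form an arbitrary null sequence, and the bulk viscosities vanish slowly. The flows consist of thin layers sliding over one another. We get around their shear instabilities by selecting the data through a boundary value problem in time.
\end{abstract}

\section{Introduction}

In \cite{FeiHof}, Feireisl and Hofmanov\'a proved an alternative for consistent approximations of the isentropic Euler system on $R^d$, the main example being the vanishing viscosity limit. If the approximations fail to converge strongly, then their limit fails to solve the Euler system. The theorem leaves open whether such a failure ever takes place. Oscillations can of course be put into the initial data. The question of interest, which goes back to DiPerna and Majda \cite{DiPMaj} in the incompressible case, is whether an unforced fluid can create them from data that converge \emph{strongly}. We show that a compressible fluid can, and that the oscillations then alter the equations of motion.

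In one space dimension the inviscid limit is compact, by the work of DiPerna \cite{DiP} and Chen and Perepelitsa \cite{ChePer}. In several dimensions, convergence is known when the Euler system has a smooth solution, see Sueur \cite{Sue}, and for special patterns. A recent example is the result of Chen, Cheng, Vasseur, and Wang \cite{CCVW} on weak planar shocks with nearly planar data. In general, one only obtains a measure--valued solution, see Basari\'c \cite{Bas} and the survey \cite{Fei}. The computations of Fjordholm et al.\ \cite{FKMT} suggest that this cannot be improved. Convex integration produces oscillating sequences of weak solutions to the \emph{Euler} equations, see Sz\'ekelyhidi and Wiedemann \cite{SzeWie} and Chen, Vasseur, and Yu \cite{CVY}, but it does not relate them to viscous flows. The irregular incompressible inviscid limits of Bru\`e and De Lellis \cite{BruDeL} and of Colombo, Crippa, and Sorella \cite{CCS} are driven by external forces. We know of no earlier example in which compressible Navier--Stokes flows with strongly convergent data converge to something other than a weak solution of the Euler system.

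Our flows obey Newton's isotropic viscosity law and may have arbitrarily small Mach number. Their densities converge strongly to a constant, and no energy is dissipated in the limit. The result has two restrictions: the initial data depend on the viscosity, and the bulk viscosity tends to zero much more slowly than the shear viscosity.

The construction starts from a bounded planar field $u_0$ such that $x\mapsto x+tu_0(x)$ preserves the Lebesgue measure for all $t$, without being one--to--one. Particles launched with velocity $u_0$ keep a constant density, so they need no pressure, but their paths cross. This is a generalized flow in the sense of Brenier \cite{Bre89}. The crossings can be resolved by stacking the particles in layers of thickness $\ep$ in a third direction. For this idea see Shnirelman \cite{Shn} and Brenier \cite{Bre08}; the variables we use go back to Zakharov \cite{Zak}.

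The difficulty is that such layers may amplify errors by a factor $\exp(C/\ep)$. An asymptotic expansion in $\ep$ is therefore not enough to remove the external force. We construct approximate solutions with an error of order
\[
\exp\left(-c\,\ep^{-9/8}\right).
\]
To do so, we give up the Cauchy problem and solve a time periodic problem, modified outside the time interval of interest. Its linearization is coercive up to a compact term, regardless of the shear. This reflects Brenier's observation \cite{Bre89} that minimality of the action depends on the Hessian of the pressure and not on the velocity gradient. We also borrow lamination from convex integration \cite{DeLSze}, the ultrahyperbolic operator of John \cite{Joh}, velocity averaging \cite{GLPS}, and the compactness--uniqueness method of control theory \cite{JLL}.

Section \ref{M} contains the definitions and the main results. The planar motions are built in Section \ref{K}, and the approximate solutions in Section \ref{A}. In Section \ref{C}, we compare the latter with Navier--Stokes flows and pass to the limit. Section \ref{R} comments on the hypotheses.

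\section{Viscous flows and isobaric streams, main results}
\label{M}

Let $\T=R/2\pi Z$, with all tori carrying the normalized Lebesgue measure. Points of $\T^3$ are written as $(x,y)$, $x\in\T^2$. The operators $\nabla$, ${\rm div}$ act on all three variables, and $\Grad$, $\Div$ act on $x$ only. The Navier--Stokes system is
\begin{equation}\label{NS}
\begin{gathered}
\partial_t\vr+\dv(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\dv(\vr\vu\otimes\vu)+\nabla p(\vr)=\dv\mathbb S(\nabla\vu),\\
p(\vr)=\vr^\gamma,\qquad
\mathbb S(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\dv\vu\,\mathbb I\Big)+\lambda\,\dv\vu\,\mathbb I,
\end{gathered}
\end{equation}
with shear viscosity $\mu>0$ and bulk viscosity $\lambda>0$. The Euler system corresponds to $\mathbb S=0$. Throughout the paper, $\gamma>3/2$ and $T>0$ are fixed, and $H(\vr)=\vr^\gamma/(\gamma-1)$.

\subsection{Weak solutions to the Navier--Stokes system}

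\begin{Definition}[Finite energy weak solution]
A pair $\vr\in L^\infty(0,T;L^\gamma(\T^3))$, $\vr\ge0$, $\vu\in L^2(0,T;W^{1,2}(\T^3;R^3))$ is a \emph{finite energy weak solution} if it satisfies \eqref{NS} and the initial conditions in the sense of distributions, the equation of continuity also holds in the renormalized sense, and
\[
\left[\int_{\T^3}\Big(\frac12\vr|\vu|^2+H(\vr)\Big)\right]_{t=0}^{t=\tau}+\int_0^\tau\!\!\int_{\T^3}\mathbb S(\nabla\vu):\nabla\vu\le0\quad\mbox{for a.a. }\tau\in(0,T).
\]
\end{Definition}

Such solutions exist for all finite energy data, see \cite{PLL,FNP}. For a Lipschitz pair $[\tvr,\tvu]$ with $\tvr>0$, put $\vz=\vu-\tvu$ and
\[
\mathcal E=\int_{\T^3}\Big(\frac12\vr|\vz|^2+H(\vr)-H'(\tvr)(\vr-\tvr)-H(\tvr)\Big).
\]
Every finite energy weak solution satisfies, for a.a.\ $\tau$, the \emph{relative energy inequality} of Feireisl, Jin, and Novotn\'y \cite{FJN}:
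\begin{equation}\label{REI}
\begin{gathered}
\mathcal E(\tau)+\int_0^\tau\!\!\int_{\T^3}\mathbb S(\nabla\vz):\nabla\vz\le\mathcal E(0)+\int_0^\tau\mathcal R\dd t,\\
\begin{split}
\mathcal R=\int_{\T^3}\Big[&-\vr(\partial_t\tvu+\vu\cdot\nabla\tvu)\cdot\vz-\mathbb S(\nabla\tvu):\nabla\vz-\big(p(\vr)-p(\tvr)\big)\dv\tvu\\
&+(\tvr-\vr)\partial_tH'(\tvr)+(\tvr\tvu-\vr\vu)\cdot\nabla H'(\tvr)\Big].
\end{split}
\end{gathered}
\end{equation}
It follows by testing the equations with $\tvu$, $\frac12|\tvu|^2$, and $H'(\tvr)$, which is legitimate for Lipschitz pairs on the torus.

\subsection{Isobaric streams}

\begin{Definition}[Isobaric stream]
An \emph{isobaric stream} is a compactly supported probability measure $f$ on $\T^2\times R^2$ whose image under $(x,v)\mapsto x+tv$ is the Lebesgue measure for every $t\in R$.
\end{Definition}

The image of $f$ under $(x,v)\mapsto(x+tv,v)$ then has the form $\mathcal V_{t,x}({\rm d}v)\dd x$, where $\mathcal V_{t,x}$ are probability measures. We define the mean velocity and the turbulent defect by
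\[
u=u[f]=\langle\mathcal V_{t,x};v\rangle,\qquad\mathbb D=\langle\mathcal V_{t,x};v\otimes v\rangle-u\otimes u.
\]
Taking moments of the free transport equation, we get
\begin{equation}\label{ER}
\Div u=0,\qquad\partial_tu+\Div(u\otimes u)=-\Div\mathbb D.
\end{equation}

\subsection{Main results}

\begin{Theorem}[Failure of the inviscid limit]\label{T1}
Let $R>0$, and let $\mu_n>0$ be any sequence with $\mu_n\to0$. There exist $\lambda_n>0$ with $\lambda_n\to0$, a field $\vu_0$ with $|\vu_0|\le R$, and smooth initial data satisfying
\[
\vr_{0,n}\to1\ \mbox{uniformly},\qquad\sup_n\|\vu_{0,n}\|_{L^\infty}<\infty,\qquad\vu_{0,n}\to\vu_0\ \mbox{in }L^q(\T^3),\ 1\le q<\infty,
\]
with the following property. Let $[\vr_n,\vu_n]$ be any finite energy weak solutions of \eqref{NS} with these data and with viscosities $\mu_n$, $\lambda_n$. Then
\begin{equation}\label{M1}
\vr_n\to1\ \mbox{in }L^\infty(0,T;L^\gamma(\T^3)),\qquad\int_0^T\!\!\int_{\T^3}\mathbb S_n(\nabla\vu_n):\nabla\vu_n\to0,
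\end{equation}
\[
\vr_n\vu_n\to\vu,\qquad\vr_n\vu_n\otimes\vu_n\to\vu\otimes\vu+\mathbb D\qquad\mbox{weakly in }L^1((0,T)\times\T^3),
\]
where $\vu$, $\mathbb D$ are bounded and $\dv\mathbb D\ne0$. In particular, the limit $[1,\vu]$ is not a weak solution of the Euler system in $(0,T)\times\T^3$, and no subsequence of $\vr_n\vu_n$ converges strongly in $L^1$.
\end{Theorem}

This is a consequence of two results. The first one provides a stream that is initially single valued.

\begin{Theorem}[Stream with deterministic initial state]\label{T2}
For any $R>0$ there is a measurable $u_0:\T^2\to R^2$, $|u_0|\le R$, such that $f=\delta_{u_0(x)}({\rm d}v)\dd x$ is an isobaric stream with $\Div\mathbb D\ne0$ in $\mathcal D'((0,T)\times\T^2)$.
\end{Theorem}

The second one says that all isobaric streams are inviscid limits.

\begin{Theorem}[Realization of isobaric streams]\label{T3}
Let $f$ be an isobaric stream, and let $\mu_n>0$, $\mu_n\to0$. There exist $\lambda_n>0$ with $\lambda_n\to0$, and smooth data, with $\vr_{0,n}\to1$ uniformly and $\vu_{0,n}$ bounded in $L^\infty$, such that any corresponding finite energy weak solutions satisfy \eqref{M1} and
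\[
\begin{aligned}
\Phi(\vu_{0,n})&\to\langle\mathcal V_{0,x};\Phi(v,0)\rangle&&\mbox{weakly in }L^1(\T^3),\\
\vr_n\Phi(\vu_n)&\to\langle\mathcal V_{t,x};\Phi(v,0)\rangle&&\mbox{weakly in }L^1((0,T)\times\T^3)
\end{aligned}
\]
for every $\Phi\in C^1(R^3)$ with $|\nabla\Phi(\xi)|\lesssim1+|\xi|$.
\end{Theorem}

To deduce Theorem \ref{T1}, apply Theorem \ref{T3} to the stream from Theorem \ref{T2}, with $\Phi$ linear and quadratic. Put $\vu_0=(u_0,0)$, $\vu=(u,0)$, and extend $\mathbb D$ by zeros. The data converge strongly because $\mathcal V_{0,x}$ is a Dirac mass. The limit pressure is constant, so the momentum equation fails by \eqref{ER}. Strong convergence of a subsequence of $\vr_n\vu_n$ would force $\mathbb D=0$.

\section{Construction of isobaric streams}
\label{K}

In this section we prove Theorem \ref{T2} and approximate general streams by layered ones. Taking Fourier transforms, we see that a compactly supported probability measure $f$ is an isobaric stream if and only if
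\begin{equation}\label{K1}
\int e^{-ik\cdot x}g(k\cdot v)\dd f=0\quad\mbox{for all }k\in Z^2\setminus\{0\}\mbox{ and all bounded Borel }g.
\end{equation}
For $k,e\in R^2$ and $\Psi\in C_c^\infty(\T^2\times R^2)$, set
\[
\mathcal J_{k,e}\Psi=(k\cdot\Grad)(e\cdot\nabla_v)\Psi-(e\cdot\Grad)(k\cdot\nabla_v)\Psi.
\]
Integration by parts shows that $\mathcal J_{k,e}\Psi$ is orthogonal to $e^{-iq\cdot x}g(q\cdot v)$ for every $q\in Z^2$. Adding it to an isobaric stream therefore gives another one, provided the sum is non--negative.

\subsection{Lamination}

Let $B=\{|v|<R\}$. Denote by $\mathcal F$ the set of isobaric streams with a smooth density that is positive on $\T^2\times B$ and vanishes elsewhere. We measure the initial spread of velocities by
\[
{\rm Var}[f]=\int|v|^2\dd f-\|u[f](0,\cdot)\|_{L^2}^2=\frac12\int_{\T^2}\iint|v-v'|^2f(x,v)f(x,v')\dd v\dd v'\dd x.
\]

\begin{Lemma}\label{LK1}
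Let $f\in\mathcal F$ and $\delta>0$. Every weak neighbourhood of $f$ contains some $\tilde f\in\mathcal F$ with
\[
{\rm Var}[\tilde f]\le\delta,\qquad\|u[\tilde f]-u[f]\|_{L^2((0,T)\times\T^2)}\le\delta.
\]
\end{Lemma}

\begin{proof}
Let $\delta'>0$ be small. Choose $\chi\in C_c^\infty(B)$, $0\le\chi\le1$, with $\int(1-\chi)f\le\delta'$, and a closed ball $B'\subset B$ containing ${\rm supp}\,\chi$ in its interior. On $\T^2\times B'$, the function $f-(1-\delta')\chi f$ has a positive minimum. We approximate $(1-\delta')\chi f$ uniformly by mollifying in $v$ and taking a Riemann sum. This gives
\begin{equation}\label{K2}
f=\sum_{i=1}^Ip_i(x)\Theta(v-v_i)+f_*,\qquad f_*>0\mbox{ on }\T^2\times B,\qquad\int f_*\le3\delta'.
\end{equation}
Here $p_i\ge0$ are smooth, $v_i\in Q^2$, and $\Theta$ is a mollifier supported in $\{|v|\le\delta'\}$ with $v_i+{\rm supp}\,\Theta\subset B'$. Necessarily $\sum p_i\le1$.

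Fix $i\ne j$, put $e=v_i-v_j$, and pick $k\in Z^2\setminus\{0\}$ orthogonal to $e$. For a large integer $N$, let
\[
\Psi=-p_ip_j\frac{\sin(Nk\cdot x)}{N|k|^2}\int_0^1\Theta(v-v_j-\tau e)\dd\tau.
\]
This function is supported in $\T^2\times B'$ and, uniformly,
\[
\mathcal J_{k,e}\Psi=p_ip_j\cos(Nk\cdot x)\big(\Theta(v-v_i)-\Theta(v-v_j)\big)+O(1/N).
\]
For large $N$, the function $f+\mathcal J_{k,e}\Psi$ is thus in $\mathcal F$ and again has the form \eqref{K2}. The coefficients $p_i,p_j$ are replaced by $p_i+p_ip_j\cos(Nk\cdot x)\ge0$ and $p_j-p_ip_j\cos(Nk\cdot x)\ge0$, and the mass of $f_*$ is unchanged. As $N\to\infty$:
\begin{itemize}
\item $\mathcal J_{k,e}\Psi\to0$ weakly.
\item The mean velocity changes by $\int v\,(\mathcal J_{k,e}\Psi)(x-tv,v)\dd v$. This is bounded and tends to zero for every $t>0$ by the Riemann--Lebesgue lemma. Hence it tends to zero in $L^2((0,T)\times\T^2)$.
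\item The quantity $\|\sum_lp_lv_l\|_{L^2}^2$ increases by $\frac12|v_i-v_j|^2\int p_i^2p_j^2\dd x+o(1)$.
\end{itemize}

Repeat this step as long as some pair satisfies $|v_i-v_j|^2\int p_i^2p_j^2\ge\delta''$. Since $|\sum p_lv_l|\le R$, the process stops after at most $4R^2/\delta''$ steps. The total change of $f$ in the weak topology, and of $u[f]$ in $L^2$, can be made as small as we wish. If $\delta''$ is small enough, the final coefficients satisfy $\sum_{i,j}|v_i-v_j|^2\int p_ip_j\le\delta'$. By \eqref{K2}, the final variance is then at most $C(R)\delta'$.
\end{proof}

\subsection{Deterministic initial state}

Let $F\in\mathcal F$ be a radial function of $v$ alone, and let $\psi\in C_c^\infty(B)$ be small, non--negative, and not identically zero. Then
\[
f^0=F(v)+\cos(x_1)\,\partial_{v_2}\psi(v)\in\mathcal F,\qquad u[f^0]=\Big(0,-\int\cos(x_1-tv_1)\psi(v)\dd v\Big).
\]
This mean velocity has $\Div(u\otimes u)=0$, and it is not constant in time on $(0,T)$. Consequently, there is $\delta_0>0$ such that
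\begin{equation}\label{K3}
\partial_tu+\Div(u\otimes u)\ne0\quad\mbox{whenever}\quad\|u-u[f^0]\|_{L^2((0,T)\times\T^2)}\le\delta_0.
\end{equation}

Put $\delta_j=4^{-j}\delta_0$ and $u^j=u[f^j](0,\cdot)$. We obtain $f^{j+1}$ from $f^j$ by Lemma \ref{LK1} with $\delta=\delta_{j+1}$, requiring in addition that
\[
\Big|\int|v|^2\dd(f^{j+1}-f^j)\Big|\le\delta_{j+1},\qquad\Big|\int v\cdot u^j(x)\dd(f^{j+1}-f^j)\Big|\le\delta_{j+1}.
\]
For $j\ge1$, it follows that
\[
\|u^{j+1}-u^j\|_{L^2}^2\le\|u^{j+1}\|_{L^2}^2-\|u^j\|_{L^2}^2+2\delta_{j+1}\le{\rm Var}[f^j]+3\delta_{j+1}\le4\delta_j.
\]
Thus $u^j\to u_0$ in $L^2$. Since ${\rm Var}[f^j]\to0$, the measures $f^j$ converge weakly to $f=\delta_{u_0(x)}\dd x$, which is therefore an isobaric stream. Moreover, $u[f]$ lies within distance $\delta_0$ of $u[f^0]$. Theorem \ref{T2} now follows from \eqref{K3} and \eqref{ER}.

\subsection{Layered streams}

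\begin{Definition}[Layered stream]\label{DL}
A \emph{layered stream} is a pair of smooth functions $V(a)\in R^2$ and $\sigma_0(t,x,a)>0$, even and $2$--periodic in $a$, such that:
\begin{itemize}
\item for $a\in[0,1]$, $V$ runs once, possibly with pauses, through a non--empty finite chain of half circles;
\item $\sigma_0$ is a trigonometric polynomial in $(t,x)$, with a time period $T_0>T$;
\item $(\partial_t+V(a)\cdot\Grad)\sigma_0=0$ and $\int_0^1\sigma_0\dd a=1$.
\end{itemize}
We identify it with the isobaric stream given by $\mathcal V_{t,x}=\int_0^1\sigma_0(t,x,a)\delta_{V(a)}\dd a$.
\end{Definition}

\begin{Lemma}\label{LK2}
An isobaric stream supported in $\{|v|\le R\}$ is a weak limit of layered streams with $|V|\le4R$.
\end{Lemma}

\begin{proof}
Convolution in $x$ with a Fej\'er kernel preserves \eqref{K1}. We may therefore assume that the non--zero $x$--frequencies of $f$ lie in a finite set $\Sigma$. Let $N$ be a large integer, and take the image of $f\otimes{\rm d}\tau$, $\tau\in[0,1]^\Sigma$, under
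\[
(x,v,\tau)\mapsto\Big(x,\ \frac1N\Big\lfloor Nv+\sum_{k\in\Sigma}\tau_kk^\perp\Big\rfloor\Big),
\]
the integer part being taken componentwise. Velocities move by $O(1/N)$, and no new $x$--frequencies appear. The image is thus a finite sum $\sum\sigma_i(x)\dd x\otimes\delta_{v_i}$, with trigonometric polynomials $\sigma_i\ge0$ and $v_i\in N^{-1}Z^2$, $|v_i|\le2R$.

For $k\in\Sigma$, the function $\xi\mapsto g(k\cdot\lfloor\xi\rfloor/N)$ is invariant under translation by $k^\perp$. Its average over $\xi+[0,1]k^\perp$ therefore depends on $k\cdot\xi$ only. Hence \eqref{K1} is preserved, which means that $\sum\sigma_i(x-tv_i)=1$.

Adding a velocity with $\sigma_i=0$ if necessary, we have at least two velocities. Choose a smooth $V$ on $[0,1]$, constant near the endpoints, that equals $v_i$ on an interval $I_i$ and joins $v_i$ to $v_{i+1}$ along a half circle. Let $\chi_i\ge0$ be smooth, supported in the interior of $I_i$, with integral one. Put
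\[
\sigma_0=\theta+(1-\theta)\sum_i\chi_i(a)\sigma_i(x-tv_i),\qquad T_0=2\pi N,
\]
and extend evenly in $a$. It remains to take $N$ large and $\theta>0$ small.
\end{proof}

\section{Approximate solutions with exponentially small error}
\label{A}

We now fix a layered stream and a bulk viscosity $\lambda>0$. Constants may depend on both, but never on $\ep$. The aim of this section is the following result.

\begin{Proposition}[Approximate solutions]\label{PA}
For all small $\ep$ with $\pi/\ep\in N$, there is a Lipschitz pair $[\tvr,\tvu]$ on $[0,T]\times\T^3$ such that
\begin{equation}\label{A1}
\partial_t\tvr+\dv(\tvr\tvu)=0,\qquad\tvr(\partial_t\tvu+\tvu\cdot\nabla\tvu)+\nabla p(\tvr)-\lambda\nabla\dv\tvu=\tvr\,\mathbf e,
\end{equation}
where $\|\mathbf e\|_{L^\infty}\le\exp(-c\,\ep^{-9/8})$, $c>0$. Uniformly in $t$,
\begin{equation}\label{A2}
\begin{gathered}
|\tvr-1|+|\dv\tvu|\lesssim\ep^2,\qquad|\tvu|\le\max|V|+C\ep,\\
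|\nabla\dv\tvu|\lesssim1,\qquad|\nabla\tvu|\lesssim\ep^{-1},\qquad\|\nabla^2\tvu\|_{L^2(\T^3)}\lesssim\ep^{-2}.
\end{gathered}
\end{equation}
Moreover, for every $t\in[0,T]$ and every continuous $\Phi$,
\begin{equation}\label{A3}
\Phi(\tvu(t,\cdot))\to\int_0^1\sigma_0(t,x,a)\Phi(V(a),0)\dd a\quad\mbox{weakly-(*) in }L^\infty(\T^3)\mbox{ as }\ep\to0.
\end{equation}
\end{Proposition}

\subsection{Semi--Lagrangian variables}

We look for a flow in which the graphs $y=\ep Y(t,x,a)$, $a\in R$, are material surfaces. Here $\partial_aY>0$, and $Y-a$ is odd and $2$--periodic in $a$. Since $\pi/\ep\in N$, functions that are $2$--periodic in $a$ become $2\pi$--periodic in $y$. Write the horizontal velocity as $V(a)+\vw$, and put
\[
D=\partial_t+V(a)\cdot\Grad,\qquad\DD=D+\vw\cdot\Grad,
\]
with derivatives taken at fixed $a$. Then $\DD$ is the material derivative, and $\tvu=(V+\vw,\ep\DD Y)$. The physical gradient is
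\begin{equation}\label{A4}
\nabla=\Big(\Grad-\frac{\Grad Y}{\partial_aY}\partial_a,\ \frac1{\ep\,\partial_aY}\partial_a\Big).
\end{equation}
In terms of $\sigma=\tvr\,\partial_aY$, the equation of continuity is $D\sigma+\Div(\sigma\vw)=0$. We solve it identically by setting
\[
\sigma=\sigma_0-\Div\bfphi,\qquad\vw=\sigma^{-1}D\bfphi.
\]
Let $\ell=\log\tvr$, $A=\DD^2Y$, and $\pp=p(\tvr)-1-\lambda\,\dv\tvu$. Since $\dv\tvu=-\DD\ell$, system \eqref{A1} with $\mathbf e=0$ becomes
\begin{equation}\label{E}
\begin{aligned}
\DD\vw+\ep^2A\Grad Y+e^{-\ell}\Grad\pp&=0,&\qquad\partial_a\pp+\ep^2\sigma A&=0,\\
\sigma&=e^\ell\partial_aY,&\lambda\DD\ell+e^{\gamma\ell}-1&=\pp.
\end{aligned}
\end{equation}

Define $Y_0=\int_0^a\sigma_0$, $A_0=D^2Y_0$, and $P_0=\int_0^a\sigma_0A_0$. We write
\[
Y=Y_0+\zeta,\qquad\pp=P-\ep^2(P_0+A_0\zeta),
\]
and take $Z=(\bfphi,\zeta,\ell,P)$ as the unknown. All its components are $T_0$--periodic in $t$ and $2$--periodic in $a$. The function $\zeta$ is odd in $a$, and the others are even.

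Choose a $T_0$--periodic function $b(t)\ge0$ such that $\{b>0\}$ is a non--empty open arc disjoint from $[0,T]$, and $|\hat b(\omega)|\lesssim\exp(-|\omega|^{19/20})$. A suitable Gevrey bump function will do. We shall study the system
\begin{subequations}\label{L}
\begin{align}
\sigma_0^{-1}(b-D^2)\bfphi-\Grad P&=F_1+\vc,\label{L1}\\
\ep(b-D^2)\zeta-(\ep\sigma_0)^{-1}\partial_aP&=F_2,\label{L2}\\
\Div\bfphi+\partial_a\zeta+\sigma_0\ell&=F_3,\label{L3}\\
(\gamma+\lambda D)\ell-P&=F_4,\label{L4}
\end{align}
\end{subequations}
where $\vc$ is a control vanishing for $t\in[0,T]$. On this interval, \eqref{L} is equivalent to \eqref{E} if we take
\begin{equation}\label{F}
\begin{split}
F_1&=\big(\DD\vw-\sigma_0^{-1}D^2\bfphi\big)+(e^{-\ell}-1)\Grad P\\
&\quad+\ep^2\Big[A\Grad Y_0+(A-A_0)\Grad\zeta+(1-e^{-\ell})A_0\Grad\zeta-e^{-\ell}(\Grad P_0+\zeta\Grad A_0)\Big],\\
F_2&=\ep(A-A_0-D^2\zeta)+\ep^{-1}(\sigma^{-1}-\sigma_0^{-1})\partial_aP+\ep A_0(1-e^{-\ell})-\ep\sigma^{-1}\zeta\,\partial_aA_0,\\
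F_3&=-\sigma_0(e^\ell-1-\ell)-(e^\ell-1)\partial_a\zeta,\\
F_4&=-\lambda\vw\cdot\Grad\ell-(e^{\gamma\ell}-1-\gamma\ell)-\ep^2(P_0+A_0\zeta).
\end{split}
\end{equation}
This is a direct substitution. To match \eqref{L2} with the second equation of \eqref{E}, multiply it by $\ep\sigma$ and use $\sigma e^{-\ell}=\sigma_0+\partial_a\zeta$.

\subsection{Function spaces}

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ in the periodic variables $(t,x,a)$. We expand in Fourier series in $(t,x)$ only, with frequency $\kappa=(\omega,k)$, and identify symbols with multipliers. Let $\Pi_N$ be the projection on $|\kappa|\le N$. The symbol of $D$ is $i\Omega$, where $\Omega=\omega+k\cdot V(a)$. Put
\[
\Lambda=(1+\Omega^2)^{1/2},\qquad\jk=(1+|k|^2)^{1/2},\qquad W=\exp(r|\kappa|^s),\qquad s=\frac9{10},
\]
where $r\in(0,1]$ will be fixed below, and define $\jka$ in the same way as $\jk$. The weights $\varpi=\Lambda^m\jk^n$, $|m|,|n|\le1$, satisfy
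\begin{equation}\label{W1}
\varpi(\kappa+\kappa',a)\lesssim\varpi(\kappa,a)\langle\kappa'\rangle^2,\qquad|\partial_a\varpi|\lesssim\jka\varpi.
\end{equation}
We use the norms
\[
\|f\|_{(\varpi)}=\sum_{j=0}^2\big\|\varpi\jka^{-j}W\partial_a^jf\big\|,\qquad[f]=\sum_\kappa\jka^4W(\kappa)^s\|\hat f(\kappa,\cdot)\|_{H^2_a}.
\]
The second one controls the $C^1$ norm. As $W^{s-1}$ decays faster than any power, and $[\partial_a,D]=V'\cdot\Grad$, we have
\begin{equation}\label{W2}
[\partial_{t,x}^\alpha f]\lesssim_\alpha\|f\|_{(\varpi)},\qquad\|Df\|_{(\varpi/\Lambda)}\lesssim\|f\|_{(\varpi)}.
\end{equation}
We also have the product rules
\begin{equation}\label{W3}
[fg]\lesssim[f][g],\qquad\|fg\|_{(\varpi)}\lesssim\|f\|_{(\varpi)}[g]+[f]\|g\|_{(\varpi)}.
\end{equation}
The first holds because $W$ is submultiplicative. For the second, consider the interaction of $\hat f(\kappa)$ with $\hat g(\kappa')$, where by symmetry $|\kappa'|\le|\kappa|$. Then $W(\kappa+\kappa')\le W(\kappa)W(\kappa')^s$. We apply \eqref{W1}, Leibniz' rule in $a$, and Young's inequality in $\kappa$. The factor coming from $g$ is estimated in $L^\infty_a$, unless both derivatives fall on it. In that case we use
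\[
\jka^{-2}\|\varpi\hat f\|_{L^\infty_a}\lesssim\|\varpi\hat f\|_{L^2_a}+\jka^{-1}\|\varpi\partial_a\hat f\|_{L^2_a}.
\]
All the norms above are finite for $\sigma_0^{\pm1}$, $Y_0-a$, $b$, and their derivatives.

Poincar\'e's inequality along the lines $t\mapsto x+tV(a)$ shows that $\langle(b-D^2)f,f\rangle$ is comparable to $\|\Lambda f\|^2$. Hence
\[
G=(b-D^2)^{-1}
\]
is symmetric, and $\langle Gf,f\rangle$ is comparable to $\|\Lambda^{-1}f\|^2$. Since $D\sigma_0=0$, multiplication by $\sigma_0$ commutes with $G$ and with all functions of $D$. This applies in particular to
\[
\mathcal K=(\gamma+\lambda D)^{-1},
\]
whose symbol has modulus comparable to $\Lambda^{-1}$.

Finally, let $\widetilde W(\kappa)>0$ be an even multiplier with $|\log\widetilde W(\kappa)-\log\widetilde W(\kappa')|\le4r|\kappa-\kappa'|^s$. The Fourier coefficients of $h\in\{\sigma_0^{\pm1},b\}$ decay like $\exp(-|\kappa|^{19/20})$. Young's inequality and the resolvent identity therefore give, for small $r$,
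\begin{equation}\label{W4}
\big\|\varpi(\widetilde Wh\widetilde W^{-1}-h)\varpi^{-1}\big\|_{L^2\to L^2}+\big\|\Lambda(\widetilde WG\widetilde W^{-1}-G)\Lambda\big\|_{L^2\to L^2}\le Cr,
\end{equation}
with $C$ independent of $r$ and $\widetilde W$. We use this for the multipliers $W(1+r|\kappa|^s)^{-j/s}$, $j=0,1,2$, which are comparable to $W\jka^{-j}$, and for their truncations from above.

\subsection{The linear problem}

We measure the unknown and the right--hand side of \eqref{L} by
\[
\begin{split}
\|Z\|_{\mathcal X}&=\|\bfphi\|_{(\Lambda)}+\ep\|\zeta\|_{(\Lambda)}+\|\partial_a\zeta\|_{(1/\jk)}+\|\ell\|_{(1)}+\|P\|_{(\jk/\Lambda)}+\ep^{-1}\|\partial_aP\|_{(1/\Lambda)},\\
\|F\|_{\mathcal Y}&=\|F_1\|_{(1/\Lambda)}+\|F_2\|_{(1/\Lambda)}+\|F_3\|_{(\Lambda/\jk)}+\|F_4\|_{(1)}.
\end{split}
\]
The function $F_2$ is odd in $a$, and the other $F_i$ are even.

\begin{Proposition}[Uniform solvability]\label{PL}
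There is $r>0$ such that, for all small $\ep$, system \eqref{L} has a solution $(Z,\vc)$ that depends linearly on $F$ and satisfies
\[
\|Z\|_{\mathcal X}\lesssim\|F\|_{\mathcal Y},\qquad\vc=0\ \mbox{for }t\in[0,T].
\]
\end{Proposition}

The proof occupies the next four paragraphs.

\subsubsection{Reduction to the pressure}

Equations \eqref{L1}, \eqref{L2}, and \eqref{L4} are solved by
\begin{equation}\label{P0}
\bfphi=\sigma_0G(\Grad P+F_1+\vc),\qquad\ep\zeta=G\big((\ep\sigma_0)^{-1}\partial_aP+F_2\big),\qquad\ell=\mathcal K(P+F_4).
\end{equation}
Let $\mathcal H$ be the Hilbert space of real distributions, even in $a$, with the norm
\[
\tn P^2=\|\jk\Lambda^{-1}P\|^2+\ep^{-2}\|\Lambda^{-1}\partial_aP\|^2+\|\Lambda^{-1/2}P\|^2.
\]
Testing \eqref{L3} with $Q\in\mathcal H$, we arrive at
\begin{equation}\label{P1}
\mathcal B(P,Q)+\langle\sigma_0G\vc,\Grad Q\rangle=\mathcal L(Q),
\end{equation}
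where $\mathcal B=\mathcal B_1-\mathcal B_2$ and
\[
\begin{gathered}
\mathcal B_1(P,Q)=\langle\sigma_0G\Grad P,\Grad Q\rangle+\ep^{-2}\langle\sigma_0^{-1}G\partial_aP,\partial_aQ\rangle,\qquad\mathcal B_2(P,Q)=\langle\sigma_0\mathcal KP,Q\rangle,\\
\mathcal L(Q)=-\langle\sigma_0GF_1,\Grad Q\rangle-\ep^{-1}\langle GF_2,\partial_aQ\rangle+\langle\sigma_0\mathcal KF_4-F_3,Q\rangle.
\end{gathered}
\]
The form $\mathcal B$ is bounded on $\mathcal H$ uniformly in $\ep$, and $|\mathcal L(Q)|\lesssim\|F\|_{\mathcal Y}\tn Q$.

\subsubsection{G\r{a}rding's inequality}

Let $\mathsf H$ be the multiplier $i\,{\rm sign}\,\omega$, which commutes with $\partial_a$. With $\Gamma=\|\Lambda^{-1}\Grad P\|^2+\ep^{-2}\|\Lambda^{-1}\partial_aP\|^2$, we have
\[
\mathcal B_1(P,P)\gtrsim\Gamma,\qquad|\mathcal B_1(P,\mathsf HP)|=|\mathcal B_1(\mathsf HP,P)|\lesssim\Gamma.
\]
Put $q=\mathcal KP$, so that $P=\gamma q+\lambda Dq$. The operator $D$ is skew--symmetric and commutes with $\sigma_0$, whence
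\[
\begin{gathered}
\mathcal B_2(P,P)=\gamma\langle\sigma_0q,q\rangle\lesssim\|\Lambda^{-1}P\|^2,\\
-\mathcal B_2(P,D\Lambda^{-1}P)=\mathcal B_2(D\Lambda^{-1}P,P)=\lambda\|\sigma_0^{1/2}\Lambda^{-1/2}Dq\|^2\ge c\|\Lambda^{-1/2}P\|^2-C\|\Lambda^{-1}P\|^2.
\end{gathered}
\]
Next, observe that $|{\rm sign}\,\omega-\Omega/\Lambda|\lesssim\jk/\Lambda$. Indeed, either $\omega$ and $\Omega$ have the same sign, or $\Lambda\lesssim\jk$. Replacing $D\Lambda^{-1}$ by $\mathsf H$ in the last display thus causes an error of at most $C\|\Lambda^{-1}P\|\,\tn P$. For a small fixed $\vartheta>0$, we infer that
\[
\min\big\{\mathcal B(P,P+\vartheta\mathsf HP),\ \mathcal B(P-\vartheta\mathsf HP,P)\big\}\ge c\tn P^2-C\|\Lambda^{-1}P\|^2.
\]
If $|\kappa|>N$ and $N$ is large, then either $\jk\ge N^{1/2}$ or $\Lambda\gtrsim N$. Hence $\|\Lambda^{-1}(1-\Pi_N)P\|\lesssim N^{-1/2}\tn P$. We conclude that, for some $N_0$ independent of $\ep$,
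\begin{equation}\label{P2}
\tn P\lesssim\|\mathcal B(P,\cdot)\|_{\mathcal H^*}+\|\Pi_{N_0}P\|,\qquad\tn Q\lesssim\|\mathcal B(\cdot,Q)\|_{\mathcal H^*}+\|\Pi_{N_0}Q\|.
\end{equation}

\subsubsection{Existence}

Let $\vc_1,\vc_2,\dots$ be the products of $b$ with the elements of a real trigonometric basis of the vector fields in $(t,x,a)$ that are even in $a$. We claim that there is $J$ such that, for all small $\ep$,
\begin{equation}\label{P3}
\tn Q\lesssim\|\mathcal B(\cdot,Q)\|_{\mathcal H^*}+\sum_{i\le J}|\langle\sigma_0G\vc_i,\Grad Q\rangle|.
\end{equation}

Suppose not. Then there are $\ep_n\to0$ and $Q_n$ with $\tn{Q_n}=1$ such that $\|\mathcal B(\cdot,Q_n)\|_{\mathcal H^*}\to0$ and $\langle\sigma_0G\vc_i,\Grad Q_n\rangle\to0$ for every $i$. Each Fourier coefficient of $Q_n$ is bounded in $L^2_a$, and its $a$--derivative is $O(\ep_n)$. Along a subsequence, the coefficients converge strongly to those of a distribution $Q=Q(t,x)$, independent of $a$. In addition, $\jk\Lambda^{-1}Q_n\to\jk\Lambda^{-1}Q$ weakly in $L^2$. By \eqref{P2}, $Q\ne0$.

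Put $\xi=G\Grad Q$. Since $\sigma_0\xi$ is orthogonal to all $\vc_i$, we have $b\xi=0$. Therefore $\Grad Q=-D^2\xi$, and both $\xi$ and $\Grad Q$ are supported in the arc $\{b=0\}$. We identify this arc with a compact interval of $R$. For $k\ne0$ and a.a.\ $a$, the Fourier coefficients in $x$ satisfy
\[
ik\,Q_k(t)=-\big(\partial_t+ik\cdot V(a)\big)^2\xi_k(t,a),\qquad\mbox{whence}\qquad\int_RQ_k(t)e^{ik\cdot V(a)t}\dd t=0.
\]
The numbers $k\cdot V(a)$ fill a non--degenerate interval, because $V$ traces a half circle. The Fourier transform of $Q_k$ is entire, so $Q_k=0$. Thus $Q=Q(t)$. For any trigonometric polynomial $P=P(t)$, the relation $\int_0^1\sigma_0\dd a=1$ gives
\[
0=\lim_{n\to\infty}\mathcal B(P,Q_n)=-\langle\sigma_0\mathcal KP,Q\rangle=-\langle\mathcal KP,Q\rangle.
\]
Hence $Q=0$. This contradiction proves \eqref{P3}.

By duality, \eqref{P1} has a solution $P\in\mathcal H$, $\vc=\sum_{i\le J}\alpha_i\vc_i$, which is linear in $F$ and satisfies
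\begin{equation}\label{P4}
\tn P+\sum_{i\le J}|\alpha_i|\lesssim\|F\|_{\mathcal Y}.
\end{equation}

\subsubsection{Regularity}

Let $\widetilde W=\min\{W,M\}$, and test \eqref{P1} with $\widetilde WQ$. By \eqref{W4} and \eqref{P4},
\[
\begin{gathered}
|\mathcal B(P,\widetilde WQ)-\mathcal B(\widetilde WP,Q)|\le Cr\tn{\widetilde WP}\,\tn Q,\\
|\mathcal L(\widetilde WQ)|+|\langle\sigma_0G\vc,\Grad\widetilde WQ\rangle|\lesssim\|F\|_{\mathcal Y}\tn Q.
\end{gathered}
\]
We apply \eqref{P2} to $\widetilde WP$ and fix $r$ so small that the term containing $Cr$ is absorbed. Letting $M\to\infty$, we obtain $\tn{WP}\lesssim\|F\|_{\mathcal Y}$. Together with \eqref{P0} and \eqref{L3}, this bounds all the summands with $j=0$ in $\|Z\|_{\mathcal X}$.

Suppose that the summands of order at most $j$ are bounded, where $j\le1$. We bound those of order $j+1$ in the following sequence.
\begin{enumerate}
\item For $P$, use $\jk\jka^{-j-1}\le\jka^{-j}$ and the bound of order $j$ for $\partial_aP$.
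\item For $\bfphi$ and $\ell$, differentiate \eqref{L1}, multiplied by $\sigma_0$, and \eqref{L4} in $a$, and apply $G$ and $\mathcal K$, respectively. Each derivative that falls on $D$ replaces it by a horizontal derivative, which is compensated by the extra factor $\jka^{-1}$. The operator $G$ is bounded with the weight $W\jka^{-j-1}$ by \eqref{W4}. Difference quotients justify the differentiation.
\item For $\zeta$, write $\partial_a^{j+1}\zeta=\partial_a^j(F_3-\Div\bfphi-\sigma_0\ell)$, and use $\Lambda\lesssim\jka$ and the bounds of order $j$.
\item For $\ep^{-1}\partial_aP$ and $\partial_a\zeta$, differentiate \eqref{L2} and \eqref{L3}, and use the bounds just obtained.
\end{enumerate}
Proposition \ref{PL} is proved.

\subsection{The nonlinear problem}

Put $K=\ep^{-5/4}$, and let $F^K=(F_1,F_2,\Pi_KF_3,F_4)$ with $F_i$ given by \eqref{F}. These functions have the required parities.

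\begin{Lemma}\label{LN}
We have $\|F^K(0)\|_{\mathcal Y}\lesssim\ep^2$. If $Z=\Pi_KZ$ and $Z'=\Pi_KZ'$ have $\mathcal X$--norms at most $\delta$, and $K\delta$ is small, then
\[
\|F^K(Z)-F^K(Z')\|_{\mathcal Y}\lesssim(\ep^{1/8}+K\delta)\|Z-Z'\|_{\mathcal X}.
\]
\end{Lemma}

\begin{proof}
The first assertion is immediate from \eqref{F}. We call \emph{basic} the components of
\[
D^i\bfphi,\quad D^i(\ep\zeta)\quad(i\le2),\qquad\ell,\qquad\Grad P,\qquad\ep^{-1}\partial_aP.
\]
By \eqref{W2}, a basic quantity $h$ satisfies $\|h\|_{(1/\Lambda)}+[h]\lesssim\|Z\|_{\mathcal X}$. Each horizontal derivative of $h$ costs at most a factor $K$.

We expand $\sigma^{-1}$ and the exponentials in power series, and use
\[
A-A_0=D^2\zeta+2\vw\cdot\Grad DY+\DD\vw\cdot\Grad Y+\vw\otimes\vw:\Grad^2Y.
\]
Then $F_1$ and $F_2$ become series of monomials in the basic quantities and their horizontal derivatives. The norms of the coefficients are bounded uniformly in $\ep$ and grow at most geometrically with the degree.

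\emph{A monomial of degree $d\ge1$ contains at most $d-1$ horizontal derivatives.} This is true for $\vw=\sigma_0^{-1}D\bfphi\sum_{m\ge0}(\sigma_0^{-1}\Div\bfphi)^m$, and the property is preserved by $\DD$. It therefore holds for $\DD\vw$ and $\ep(A-A_0)$, and it can be read off from \eqref{F} for the remaining terms. By \eqref{W3}, the monomials of degree $d\ge2$ contribute at most $\sum_{d\ge2}C^d(K\delta)^{d-1}\lesssim K\delta$ to the Lipschitz constant.

The same argument applies to $F_4$ in the norm $\|\cdot\|_{(1)}$, since $F_4$ involves only $\bfphi$, $D\bfphi$, $\ep\zeta$, and $\ell$. The function $F_3$ is a series in $\ell$ and $\partial_a\zeta$ that starts at degree two, and $\|\Pi_KF_3\|_{(\Lambda/\jk)}\lesssim K\|F_3\|_{(1/\jk)}$. Its contribution is again $O(K\delta)$.

All monomials of degree one carry a factor $\ep$ in their coefficient, with a single exception in $F_2$:
\[
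-\sigma_0^{-1}(\partial_aA_0)\,\ep\zeta=-2\sigma_0^{-1}\Grad DY_0\cdot V'\ep\zeta.
\]
Here we used $\partial_aY_0=\sigma_0$ and $D\sigma_0=0$. In view of \eqref{W2} and \eqref{W3}, it remains to show that
\begin{equation}\label{N1}
\|V'\ep\zeta\|_{(1)}\lesssim\ep^{1/8}\|Z\|_{\mathcal X}.
\end{equation}
As $\zeta$ vanishes at $a=0$, the summands with $j=1,2$ are bounded by $C\ep\|\partial_a\zeta\|_{(1/\jk)}$. For $j=0$, fix $|\kappa|\le K$ and put
\[
z(a)=\ep W(\kappa)\hat\zeta(\kappa,a),\qquad\beta_\kappa^2=\|\Lambda z\|_{L^2_a}^2+(\ep\jk)^{-2}\|z'\|_{L^2_a}^2,
\]
so that $\sum_\kappa\beta_\kappa^2\lesssim\|Z\|_{\mathcal X}^2$. If $\jk\le\ep^{-1/2}$, Poincar\'e's inequality gives $\|z\|_{L^2_a}\lesssim\ep^{1/2}\beta_\kappa$.

Otherwise, we use $\sup|z|^2\lesssim\|z\|_{L^2_a}\|z'\|_{L^2_a}\lesssim\ep|k|\beta_\kappa^2$. The condition $|\Omega|\le L$ confines $V(a)$ to a strip of width $2L/|k|$. A half circle meets such a strip in a set of length $O((L/|k|)^{1/2})$. Splitting the integral according to whether $|\Omega|>L$ or not, we obtain
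\[
\int|V'|^2|z|^2\dd a\lesssim\big(L^{-2}+\ep|k|^{1/2}L^{1/2}\big)\beta_\kappa^2\lesssim\ep^{1/4}\beta_\kappa^2
\]
for $L=\ep^{-1/4}$, since $|k|\le\ep^{-5/4}$. This proves \eqref{N1}.
\end{proof}

Let $\mathcal S:F\mapsto Z$ be the operator from Proposition \ref{PL}. Since $K\ep^2=\ep^{3/4}$, Lemma \ref{LN} shows that $Z\mapsto\mathcal SF^K(\Pi_KZ)$ is a contraction of a ball of radius $C\ep^2$ in $\mathcal X$. We denote its fixed point by $Z_*$.

\subsection{Return to the physical variables}

From now on, $\sigma$, $\vw$, $Y$, $\ell$, and $\pp$ are computed from $Z=\Pi_KZ_*$. This function satisfies \eqref{L}, \eqref{F} up to two errors: the left--hand side of \eqref{L} applied to $(1-\Pi_K)Z_*$, and $(1-\Pi_K)F_3$. Call a function \emph{negligible} if it is $O(\exp(-c\,\ep^{-9/8}))$ in $L^\infty_{t,x}H^2_a$, together with each of its $(t,x)$--derivatives. As $K^s=\ep^{-9/8}$, the definition of the norms gives
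\[
[\partial_{t,x}^\alpha(1-\Pi_K)f]\lesssim_\alpha\exp(-c\,\ep^{-9/8})\|f\|_{(\varpi)}.
\]
Both errors are therefore negligible. Since $b$ and $\vc$ vanish on $[0,T]$, equations \eqref{E} hold there up to negligible errors. Moreover, by \eqref{W2},
\begin{equation}\label{N2}
\sigma-\sigma_0,\ \ \vw,\ \ \zeta,\ \ \partial_a\zeta,\ \ \ell\ \ \mbox{and their $(t,x)$--derivatives are }O(\ep^2)\mbox{ in }L^\infty_{t,x}H^2_a.
\end{equation}

In particular, $\partial_aY$ is bounded away from zero, and $y=\ep Y(t,x,a)$ is an admissible change of variables. We define
\[
\tvr=\sigma/\partial_aY,\qquad\tvu=(V+\vw,\ \ep\DD Y).
\]
The equation of continuity holds exactly. The third equation of \eqref{E} shows that $\log\tvr-\ell$ is negligible. By the fourth, so is $p(\tvr)-1-\lambda\,\dv\tvu-\pp$. The first two equations and \eqref{A4} then give \eqref{A1} with the asserted bound on $\mathbf e$, after decreasing $c$.

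The estimates \eqref{A2} follow from \eqref{A4}, \eqref{N2}, and $\dv\tvu=-\DD\log\tvr$. Finally, $\tvu$ is $2\ep$--periodic in $y$, and
\[
\frac1{2\ep}\int_{-\ep}^\ep\Phi(\tvu)\dd y=\frac12\int_{-1}^1\Phi(V+\vw,\ep\DD Y)\,\partial_aY\dd a\to\int_0^1\sigma_0\Phi(V,0)\dd a
\]
uniformly in $(t,x)$. This yields \eqref{A3} and completes the proof of Proposition \ref{PA}.

\section{Convergence of the viscous flows}
\label{C}

It remains to prove Theorem \ref{T3}. We first keep the layered stream and $\lambda$ fixed, and let $\mu\to0$.

\subsection{Relative energy}

Given a small $\mu>0$, define $\ep$ by $\pi/\ep=\lfloor\pi|\log\mu|^{9/10}\rfloor$. Then $|\log\mu|\sim\ep^{-10/9}$. Since $1<10/9<9/8$, the pair $[\tvr,\tvu]$ from Proposition \ref{PA} satisfies, for small $\mu$,
\begin{equation}\label{C1}
\|\mathbf e\|_{L^\infty}\le\mu,\qquad\mbox{while}\qquad\ep^{-4}e^{C/\ep}\mu^{1/6}\to0\ \mbox{ for any fixed }C.
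\end{equation}
We obtain the initial data by mollifying $[\tvr,\tvu](0,\cdot)$ so slightly that they change by at most $\mu^2$ in the uniform norm. In particular, $\mathcal E(0)\le\mu^2$. Let $[\vr,\vu]$ be any finite energy weak solution with these data.

By \eqref{A1}, the remainder in \eqref{REI} equals
\[
\begin{split}
\mathcal R=&-\int_{\T^3}\Big[\vr(\vz\cdot\nabla\tvu)\cdot\vz+\big(p(\vr)-p'(\tvr)(\vr-\tvr)-p(\tvr)\big)\dv\tvu+\vr\,\mathbf e\cdot\vz\Big]\\
&-\lambda\int_{\T^3}\Big(\frac\vr\tvr-1\Big)\nabla\dv\tvu\cdot\vz+\mu\int_{\T^3}\Big(\Delta\tvu+\frac13\nabla\dv\tvu\Big)\cdot\vz.
\end{split}
\]
The first integral is at most $C(\ep^{-1}\mathcal E+\mu^2)$. For the other two, we have to treat the set $O=\{\vr<1/2\}$ separately. Its measure is $O(\mathcal E)$. As long as $\mathcal E$ is small, the Sobolev--Poincar\'e inequality therefore gives
\[
\|\vz\|_{L^6}\lesssim\|\nabla\vz\|_{L^2}+\mathcal E^{1/2}.
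\]
On the complement of $O$, the expressions $|\vr-\tvr||\vz|$ and $|\vz|^2$ are bounded by a multiple of the integrand of $\mathcal E$. By \eqref{A2}, this set contributes at most $C(\mathcal E+\mu\ep^{-2}\mathcal E^{1/2})$. By H\"older's inequality, the set $O$ contributes at most $C(\mathcal E^{5/6}+\mu\ep^{-2}\mathcal E^{1/3})\|\vz\|_{L^6}$. Altogether,
\begin{equation}\label{C2}
\mathcal R\le\frac\mu2\|\nabla\vz\|_{L^2}^2+C\Big(\ep^{-1}\mathcal E+\mu^2\ep^{-4}+\mu^{-1}\mathcal E^{5/3}+\mu\ep^{-4}\mathcal E^{2/3}\Big).
\end{equation}

On the torus, $\int\mathbb S(\nabla\vz):\nabla\vz\ge\mu\|\nabla\vz\|_{L^2}^2$. Inequality \eqref{REI} thus implies
\[
\mathcal E(\tau)+\frac12\int_0^\tau\!\!\int_{\T^3}\mathbb S(\nabla\vz):\nabla\vz\le\mathcal M(\tau):=\mu^2+\int_0^\tau\Big(\mathcal R-\frac\mu2\|\nabla\vz\|_{L^2}^2\Big)^+\dd t,
\]
where $\mathcal M$ is absolutely continuous. As long as $\mathcal M\le\mu^{7/4}$, estimate \eqref{C2} gives
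\[
\mathcal M'\le C\ep^{-1}\mathcal M+C\ep^{-4}\mu^{23/12},\qquad\mbox{whence}\qquad\mathcal M\lesssim\ep^{-4}e^{CT/\ep}\mu^{23/12}=o(\mu^{7/4})
\]
by \eqref{C1}. By continuity, for all sufficiently small $\mu$,
\begin{equation}\label{C3}
\mathcal E(\tau)+\frac12\int_0^\tau\!\!\int_{\T^3}\mathbb S(\nabla\vz):\nabla\vz\le\mu^{7/4}\quad\mbox{for a.a. }\tau\in(0,T).
\end{equation}
In addition, \eqref{A2} gives $\mathbb S(\nabla\tvu):\nabla\tvu\lesssim\mu\ep^{-2}+\ep^4$. Hence the total viscous dissipation of $\vu$ tends to zero with $\mu$.

\subsection{Asymptotic limit}

Let $f$ be an isobaric stream supported in $\{|v|\le R\}$, and let $f^j\to f$ be the layered streams from Lemma \ref{LK2}. Since the streams evolve by free transport, the associated measures $\mathcal V_{t,x}\dd x$ converge weakly for every $t$.

For each $j$, apply the preceding subsection to $f^j$ with $\lambda=1/j$. Weak convergence of probability measures on a compact set is metrizable. We can therefore choose $j(n)\to\infty$ so slowly that, with $\mu=\mu_n$ and $\lambda_n=1/j(n)$, the following holds for large $n$:
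\begin{itemize}
\item estimate \eqref{C3} is valid, and the viscous dissipation tends to zero;
\item $\tvr_n\to1$ uniformly, and $|\tvu_n|\le4R+1$;
\item by \eqref{A3}, $\Phi(\tvu_n)\to\langle\mathcal V_{t,x};\Phi(v,0)\rangle$ weakly-(*) in $L^\infty$ for every continuous $\Phi$, both on $(0,T)\times\T^3$ and at $t=0$.
\end{itemize}
The finitely many remaining terms of the sequence may be chosen arbitrarily.

The assertions on the initial data follow, as they are uniformly close to $[\tvr_n,\tvu_n](0,\cdot)$. Estimate \eqref{C3} gives $\vr_n\to1$ in $L^\infty(0,T;L^\gamma(\T^3))$, and \eqref{M1} is proved. Finally, if $|\nabla\Phi(\xi)|\lesssim1+|\xi|$, then
\[
\int_{\T^3}|\vr_n\Phi(\vu_n)-\Phi(\tvu_n)|\lesssim\int_{\T^3}\Big(\vr_n|\vz_n|(1+|\vz_n|)+|\vr_n-1|\Big)\to0
\]
uniformly for a.a.\ $t$. This establishes Theorem \ref{T3}, and with it Theorem \ref{T1}.

\section{Concluding remarks}
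\label{R}

The solutions in Theorem \ref{T1} form a consistent approximation of the Euler system on $\T^3$, since $\mathbb S_n(\nabla\vu_n)\to0$ in $L^2$. The loss of compactness involves no shocks, no vacuum, no concentration, and no anomalous dissipation. The total energy $\int(\frac12|\vu|^2+\frac12{\rm trace}[\mathbb D]+H(1))$ is conserved, and part of it passes from the mean flow to the defect $\mathbb D$. Thus the turbulent defect cannot be removed from the description of the inviscid limit, even when the data converge strongly. There is no conflict with weak--strong uniqueness, as $\vu_0$ is not smooth.

The bulk viscosity is used in G\r{a}rding's inequality \eqref{P2}, where it damps high frequency sound waves. Without it, the pressure equation has a hyperbolic part, and our Gevrey estimate does not apply. The shear viscosity, by contrast, is only a small perturbation. This is why $\mu_n/\lambda_n\to0$ in our construction. The proof does not cover a fixed ratio of the two viscosities, initial data independent of $n$, two space dimensions, or finite energy flows on the whole space.

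\end{document}
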